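\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\E{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\lu{\operatorname{lu}}
\newcommand\lpi{\underline{\pi}}
\newcommand\upi{\overline{\pi}}

\begin{document}

\title{Almost sharp bounds for forbidden\\ complete multi-level posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $La(n,P)$ and $La^*(n,P)$ be the largest sizes of families in $2^{[n]}$ with no copy, respectively no induced copy, of the poset $P$. For the complete three-level poset $K_{r,s,t}$, Patk\'os found the asymptotics of these functions for certain values of $s$. For the other values his bounds leave a gap of up to one full level. We determine the leading coefficient of both functions for all $r,s,t$ up to an additive error $O(s^{-1/2}\log^2s)$, and we obtain a similar estimate for any number of levels. We also locate the point at which consecutive levels stop being asymptotically optimal. In the non-induced problem only $O(\log s)$ values of $s$ in each dyadic range remain undecided. In the induced problem the change occurs at $s=(1-(1+o(1))(9/(8m))^{1/3})\binom{m}{\lfloor m/2\rfloor}$.
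\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, $b_n=\binom{n}{\lfloor n/2\rfloor}$ and $x^+=\max\{x,0\}$. For $A\subseteq B$, the interval $[A,B]$ consists of the sets between $A$ and $B$, and its \textit{dimension} is $|B\setminus A|$. The \textit{width} of a family is the size of its largest antichain. Constants in $O(\cdot)$ are absolute unless indicated otherwise.

The theorems of Sperner \cite{S} and Erd\H os \cite{E} say that a largest family in $2^{[n]}$ without a chain of $k+1$ sets is formed by $k$ middle levels. Katona and Tarj\'an \cite{KT} proposed to forbid other posets. A \textit{copy} of $P$ in a family $\cF$ is the image of an injection $i:P\to\cF$ such that $p\le q$ implies $i(p)\subseteq i(q)$. The copy is \textit{induced} if the converse implication also holds. Let $La(n,P)$ be the largest size of a family in $2^{[n]}$ with no copy of $P$, and put
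\[
\lpi(P)=\liminf_{n\to\infty}\frac{La(n,P)}{b_n},\qquad \upi(P)=\limsup_{n\to\infty}\frac{La(n,P)}{b_n}.
\]
When these agree we write $\pi(P)$. Let $e(P)$ be the largest $k$ such that $k$ consecutive levels of a Boolean lattice never contain a copy of $P$. A star on any of these symbols refers to induced copies. Much of the work in the area was guided by the following conjecture, due to Bukh \cite{B} and to Griggs and Lu \cite{GL}. Its induced form is stated in \cite{P}.

\begin{conjecture}\label{conj}
For every finite poset $P$ we have $\pi(P)=e(P)$ and $\pi^*(P)=e^*(P)$.
\end{conjecture}

The complete multi-level poset $K_{r,s_1,\dots,s_j,t}$ consists of antichains of sizes $r,s_1,\dots,s_j,t$, each lying entirely below the next. Throughout, $f=f(r,t)\in\{0,1,2\}$ counts how many of $r,t$ are at least $2$. For the non-induced problem for $K_{r,s,t}$ we define $N,m,d$ by
\begin{equation}\label{eq:Nmd}
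N=s+1-f,\qquad 2^{m-1}\le N<2^m,\qquad d=N-2^m+b_m .
\end{equation}
The case $r=t=1$ of the next theorem is due to Griggs, Li and Lu \cite{GLL}.

\begin{theorem}[Patk\'os \cite{P}]\label{thm:oldweak}
Let $N\ge3$ and $P=K_{r,s,t}$. If $d\le0$, then $\pi(P)=e(P)=m+f$. If $d\ge1$, then $e(P)=m+f\le\lpi(P)\le\upi(P)\le m+f+d/b_m$.
\end{theorem}

For the induced problem let $m^*_s=\min\{m\ge0: s\le b_m\}$.

\begin{theorem}[Patk\'os \cite{P}]\label{thm:oldind}
Let $P=K_{r,s_1,\dots,s_j,t}$ with all $s_i\ge2$. Then $e^*(P)=f+\sum_i m^*_{s_i}$. Fix $c<1$. If each $s_i$ either equals $4$, or is large enough and satisfies $s_i\le c\,b_{m^*_{s_i}}$, then $\pi^*(P)=e^*(P)$. For all large $s$ we have $\upi^*(K_{r,s,t})\le m^*_s+f+1$.
\end{theorem}

Conjecture~\ref{conj} is now known to be false. Ellis, Ivan and Leader \cite{EIL} disproved it for the Boolean posets $2^{[m]}$ with $m\ge4$. Tompkins \cite{T} showed that $\lpi(K_{1,2,1})>2.1479$, and the case $2^{[3]}$ was settled by Patk\'os (see \cite{ALS}). These constructions also give counterexamples in part of the range $d\ge1$. At its extreme end, an estimate of Ai, Liu and Song \cite{ALS}, based on \cite{EIL}, yields $\lpi(K_{1,2^m-2,1})\ge m+1-e^{-\Omega(m)}$. We know of no result that closes the gaps in Theorems~\ref{thm:oldweak} and~\ref{thm:oldind} throughout the remaining ranges.

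Our first result says that the upper bound of Theorem~\ref{thm:oldweak} is correct up to a negative power of $s$, and that for large $s$ an error of this form is unavoidable.

\begin{theorem}\label{thm:weak}
Let $P=K_{r,s,t}$, and suppose that $N\ge3$ and $d\ge1$ in \eqref{eq:Nmd}.

(i) We have $\lpi(P)\ge m+f+d/b_m-O(s^{-1/2}\log^2s)$.

(ii) If $d\ge m+1$, then $\lpi(P)>e(P)$.

(iii) If $s$ exceeds an absolute constant, then $\upi(P)\le m+f+d/b_m-s^{-4}$.
\end{theorem}

Thus Conjecture~\ref{conj} holds for $K_{r,s,t}$ when $d\le0$ and fails when $d>m$. This decides all but at most $m$ of the $2^{m-1}$ values of $N$ that belong to a given $m$.

To state the induced results, put
\[
\lambda_a(s)=\sum_{u=0}^a\min\Big\{1,\frac{s-1}{\binom au}\Big\},\qquad \lambda(s)=\max_{a\ge0}\lambda_a(s),
\]
and let $\sigma_m$ be the largest $s$ with $\lambda_m(s)\le m$. We will see that
\begin{equation}\label{eq:sigma}
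\sigma_m=\Big(1-(1+o(1))\Big(\frac{9}{8m}\Big)^{1/3}\Big)b_m .
\end{equation}

\begin{theorem}\label{thm:ind}
There is an absolute constant $C$ such that the following holds for $P=K_{r,s,t}$ whenever $m=m^*_s\ge C$.

(i) If $s\le\sigma_m$, then $\pi^*(P)=e^*(P)=m+f$.

(ii) If $s>\sigma_m$, then
\[
f+\lambda_m(s)-O\Big(\frac{\log^2s}{\sqrt s}\Big)\le\lpi^*(P)\le\upi^*(P)\le f+\lambda_m(s)-\frac{\lambda_m(s)-m}{s^4}.
\]

(iii) If $s\ge\sigma_m+Cm^2\sqrt{b_m}$, then $\lpi^*(P)>e^*(P)$.
\end{theorem}

So the extra condition in Theorem~\ref{thm:oldind} can be weakened to $s\le\sigma_m$, and this is essentially best possible. Our last theorem allows any number of levels, and its induced part has no condition on their sizes. For $2^{m-1}\le N<2^m$ write
\[
\mu(N)=\max\{m,\ m+1-(2^m-N)/b_m\}.
\]

\begin{theorem}\label{thm:multi}
Let $P=K_{r,s_1,\dots,s_j,t}$ with $j\ge1$, and write $s_0=r$, $s_{j+1}=t$. Put
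\[
L=\sum_{i=1}^j\log(2s_i),\qquad \Delta=L\sum_{i=1}^j\frac{\log s_i}{\sqrt{s_i}} .
\]

(i) Let $w$ be the number of $i\in[j+1]$ with $s_{i-1}=s_i=1$, and let $\Lambda=f+w+\sum_{i=1}^j\lambda(s_i)$. Then
\[
\lpi^*(P)\ge\Lambda-O(\Delta)\qquad\text{and}\qquad La^*(n,P)\le(\Lambda+O_P(1/n))b_n .
\]
If $\lambda(s_i)=m^*_{s_i}$ for all $i\in[j]$, then $\pi^*(P)=e^*(P)=\Lambda$.

(ii) If $s_1,\dots,s_j\ge2$, then both $\lpi(P)$ and $\upi(P)$ equal $f+\sum_{i=1}^j\mu(s_i)+O(\Delta)$.
\end{theorem}

We do not find the exact leading coefficient in any case where it exceeds $e(P)$ or $e^*(P)$, and we do not prove that the limit exists there. Both questions are open even for $K_{1,2,1}$. We also leave open whether the conjecture holds when $1\le d\le m$.

The upper bounds use the chain partition method of \cite{GLL,P}, and the main new content lies in the lower bounds. Labelling the ground set by vectors over a finite field is the idea of \cite{EIL}, and imposing rank conditions on several levels at once comes from \cite{T}. Peji\'c \cite{Pe} used a random family of subspaces, with a union bound over Boolean cubes of subspaces, to construct sparse sets meeting all subcubes of a hypercube. We use the same device to control the size and the width of the trace of a family on each interval. The width requires a precise estimate for matchings between random subfamilies of two consecutive levels. For related results on random subfamilies see \cite{BK,BKKM}.

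Section~\ref{sec:lemmas} contains the lemmas, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary definitions and lemmas}\label{sec:lemmas}

The \textit{Lubell mass} of $\cF$ in $[A,B]$ is
\[
\lu(\cF,[A,B])=\sum_{F\in\cF\cap[A,B]}\binom{|B\setminus A|}{|F\setminus A|}^{-1}.
\]
It is the expected number of members of $\cF$ on a random maximal chain of $[A,B]$. The first assertion of the next lemma is from \cite{GLL}, and the comparison of $\lambda_a$ with $\lambda_{a+1}$ is from \cite{P}.

\begin{lemma}\label{lem:mass}
Let $[A,B]$ have dimension $a$.

(i) Let $|\cF\cap[A,B]|\le N$, where $2^{m-1}\le N<2^m$. Then $\lu(\cF,[A,B])\le\mu(N)$. If $m$ is large and $a\ne m$, then $\lu(\cF,[A,B])\le m$.

(ii) If $\cF\cap[A,B]$ has width less than $s$, then $\lu(\cF,[A,B])\le\lambda_a(s)$. If $m=m^*_s$ is large and $a\ne m$, then $\lambda_a(s)\le m$. In particular, $\lambda(s)=\max\{m,\lambda_m(s)\}$ for large $s$.

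(iii) The estimate \eqref{eq:sigma} holds.
\end{lemma}

\begin{proof}
For $a<m$ the bound $a+1\le m$ is enough in both (i) and (ii), so let $a\ge m$. Pair $\binom au$ with $\binom{a+1}{u}$ if $u\le a/2$, and with $\binom{a+1}{u+1}$ otherwise. Each coefficient is at most its partner, and the unpaired coefficient of order $a+1$ is $b_{a+1}$.

(i) Let $\mu_a$ be the largest mass of $N$ sets in dimension $a$. It is attained by filling the smallest levels first. For each $x>0$ we have
\[
\mu_a\le \frac Nx+\sum_u\Big(1-\binom au\Big/x\Big)^+,
\]
with equality if $x\le b_a$ is the size of the last level used. Using this $x$ in dimension $a+1$, the pairing gives $\mu_{a+1}\le\mu_a$. Each omitted set costs at least $1/b_a$, so $\mu_a\le a+1-(2^a-N)/b_a$. For $a=m$ this gives the first claim. For $a=m+1$ it gives $\mu_{m+1}\le m+2-2^m/b_{m+1}$, which is at most $m$ when $m$ is large.

(ii) Each level contains at most $s-1$ members, which gives the first claim. The three central terms of $\lambda_a(s)$ add up to at least $3(s-1)/b_a$. The terms of $\lambda_{a+1}(s)$ that correspond to their partners and to $b_{a+1}$ add up to at most $(2+o(1))(s-1)/b_a$. By the pairing, $\lambda_{a+1}(s)\le\lambda_a(s)$ when $m$ is large. Five central terms of $\lambda_{m+1}(s)$ are at most $1/2+o(1)$, so $\lambda_{m+1}(s)\le m$. Finally, $\lambda_{m-1}(s)=m$.

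(iii) Write $s-1=(1-\varepsilon)b_m$, where $\varepsilon=\kappa m^{-1/3}$ and $\kappa>0$ is fixed. For $y=u-m/2=O_\kappa(m^{1/3})$ we have $b_m/\binom mu=1+2y^2/m+O_\kappa(1/m)$. Therefore
\[
m+1-\lambda_m(s)=(1+o(1))\int_{-\infty}^{\infty}\Big(\varepsilon-\frac{2y^2}m\Big)^+dy=(1+o(1))\sqrt{8\kappa^3/9}.
\]
Since $\lambda_m(s)$ is nondecreasing in $s$, the claim follows.
\end{proof}

We now describe the framework of our constructions. Fix positive integers $M,c$ and let $Z=\mathbb F_2^{M+2c}$. For $0\le i\le M$, \textit{level $i$ of $Z$} is the set of its subspaces of dimension $c+i$. A \textit{cube} of dimension $a$ is a family
\[
\{W+\langle z_x:x\in S\rangle : S\subseteq[a]\}
\]
lying in these levels, where $z_1,\dots,z_a\in Z$ are linearly independent modulo the subspace $W$. Under inclusion it is isomorphic to $2^{[a]}$. A cube is specified by at most $M+c$ vectors, so at most $2^{(M+2c)(M+c)}$ cubes occupy any given range of levels. The essential point is that this number does not depend on $n$.

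Let $k=\lfloor n/2\rfloor$, and call $|F|-k$ the \textit{height} of $F\subseteq[n]$.

\begin{lemma}\label{lem:lift}
Let $\cT$ be a family of subspaces that contains a proportion $\tau_i$ of level $i$ of $Z$, for $0\le i\le M$. As $n\to\infty$, there is a family $\cF\subseteq2^{[n]}$ of sets of heights $0,\dots,M$ with
\[
|\cF|\ge(1-2^{1-c}-o(1))\,b_n\sum_{i=0}^M\tau_i
\]
and with the following property. If $A\subseteq U\subseteq V\subseteq B$ and $A,B\in\cF$, then there is an order isomorphism $h$ from $[U,V]$ onto a cube that sends height $i$ to level $i$ and satisfies $F\in\cF\Leftrightarrow h(F)\in\cT$.
\end{lemma}

\begin{proof}
Regard $Z$ as a subspace of $H=\mathbb F_2^{k+M+c}$, so that $\dim H/Z=k-c$. Label the elements $x\in[n]$ by independent uniform vectors $v_x\in H$, and write $\langle F\rangle$ for the span of the labels of $F$. Call a set $F$ of height $i\in\{0,\dots,M\}$ \textit{regular} if its labels are linearly independent and $\langle F\rangle+Z=H$. The first condition fails with probability at most $2^{k+i}2^{-(k+M+c)}\le2^{-c}$, by a union bound over linear dependencies. The second fails with probability at most $2^{k-c}2^{-(k+i)}\le2^{-c}$, by a union bound over functionals on $H/Z$.

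For regular $F$ put $h(F)=\langle F\rangle\cap Z$, a subspace of dimension $c+i$. The automorphisms of $H$ that map $Z$ onto itself preserve both regularity and the distribution of the labels, and they act transitively on level $i$. So, given that $F$ is regular, $h(F)$ is uniform on level $i$. Let $\cF$ consist of the regular sets $F$ with $h(F)\in\cT$. Its expected size is at least the stated bound, and we fix labels that achieve the bound.

Let $A\subseteq U\subseteq V\subseteq B$ with $A,B\in\cF$. Every $F\in[U,V]$ is regular, since it inherits independence from $B$ and the spanning property from $A$. For $x\in V\setminus U$ choose $z_x\in Z\cap(v_x+\langle U\rangle)$. These vectors are independent modulo $\langle U\rangle$, and $z_x\in h(F)$ whenever $x\in F$. Comparing dimensions, we get $h(F)=h(U)+\langle z_x:x\in F\setminus U\rangle$.
\end{proof}

The next lemma is needed only in the induced problem.

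\begin{lemma}\label{lem:match}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for large $m$. Let $0.4m\le i<m/2$, $X=\binom{[m]}{i}$ and $Y=\binom{[m]}{i+1}$. Independently keep each set of $X$ with probability $p$ and each set of $Y$ with probability $p'$, where $p,p'\ge1-\varepsilon_0$ and $p|X|\le p'|Y|$. Then the expected number of kept sets of $X$ that are missed by a maximum matching in the containment graph of the kept sets is at most $7\cdot2^{m/2}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the containment graph on all of $X\cup Y$. Its degrees are at least $0.4m$, and $|X|\le|Y|\le2|X|$. Let $\nu$ give mass $1/|X|$ to each vertex of $X$ and mass $1/|Y|$ to each vertex of $Y$. Norms and inner products are taken with respect to $\nu$. The operator $K$ that averages a function over the neighbours of a vertex is self-adjoint. Let $k_l(u,v)$ be the $l$-step transition probabilities of the random walk on $\Gamma$, and put $\rho_l=\max_u\sum_vk_l(u,v)^2$.

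\medskip
\noindent\textit{Step 1.} We claim that
\begin{equation}\label{eq:rho}
\rho_l=O\Big(\frac1{ml^4}\Big)\quad(1\le l\le m^2+1),\qquad \rho_{m^2+1}\le\frac2{|X|}.
\end{equation}
A step of the walk flips any given coordinate with probability at most $3/m$. Two independent walks from $u$ are at the same vertex after $l$ steps only if every coordinate occurs an even number of times among their $2l$ flips. There are at most $(2l-1)!!\,m^l\le(lm)^l$ such sequences of flips, so $\rho_l\le(9l/m)^l$. For $l\le m/100$ this is at most $(9l/m)0.09^{l-1}$, as required.

The quantity $\sum_vk_l(u,v)^2/\nu(v)=\|K^l(\mathbf 1_u/\nu(u))\|_2^2$ is nonincreasing in $l$. Hence $\rho_l\le2\cdot0.09^{\lfloor m/100\rfloor}$ for $l>m/100$, and the first claim follows. By the formula for the eigenvalues of the Johnson graph \cite[Section 9.1]{BCN}, the second largest eigenvalue of $K^2$ on either side is $\frac{i(m-i-1)}{(i+1)(m-i)}\le1-\frac1m$. So for $l\ge m^2$ the same quantity is at most $1+e^{-m}2^m\le2$, which gives the second claim.

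\medskip
\noindent\textit{Step 2.} Put $\xi(v)=0$ if $v$ is deleted, and $\xi(v)=1/p$ or $1/p'$ if $v$ is a kept vertex of $X$ or $Y$, respectively. We may assume $\varepsilon_0\le1/2$. Then $\xi(v)-1$ has mean zero, absolute value at most $1$, and variance at most $2\varepsilon_0$. Thus $\E e^{y(\xi(v)-1)}$ is at most both $\exp(\varepsilon_0e^{|y|}y^2)$ and $e^{|y|}$. Use the first bound for $|y|\le\frac12\log(1/\varepsilon_0)$ and the second otherwise. This gives $\E e^{y(\xi(v)-1)}\le e^{\gamma y^2}$ for all $y$, where $\gamma\to0$ as $\varepsilon_0\to0$. Consequently, for any real coefficients $a_v$,
\begin{equation}\label{eq:tail}
\Prob\Big(\Big|\sum_v a_v(\xi(v)-1)\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{4\gamma\sum_v a_v^2}\Big).
\end{equation}

Define $g=\xi\cdot(1-K\xi)$ on $X$ and $g=-\xi\cdot(1-K\xi)$ on $Y$. Fix $u$ and $l\ge0$, and condition on the values of $\xi$ on the side where the $l$-step walk from $u$ ends. Then $K^lg(u)$ is a sum as in \eqref{eq:tail} over the other side, with $|a_v|\le2k_{l+1}(u,v)$ and so with $\sum a_v^2\le4\rho_{l+1}$. Put $\eta_l=1/(8(l+1)^2)$. If $\varepsilon_0$ is small enough, then \eqref{eq:rho} and \eqref{eq:tail} give $\Prob(|K^lg(u)|>\eta_l)\le4^{-m}$ for all $l<m^2$. A second moment bound gives $\E|K^{m^2}g(u)|\le3/\sqrt{|X|}$. Also, the probability that more than $1/20$ of the neighbours of $u$ are deleted is at most $2^m\varepsilon_0^{m/50}\le4^{-m}$.

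Let $\cE$ be the event that no vertex has more than $1/20$ of its neighbours deleted and that $\|K^lg\|_\infty\le\eta_l$ for all $l<m^2$. It fails with probability at most $(m^2+1)2^{-m}$.

\medskip
\noindent\textit{Step 3.} Assume $\cE$. Let $S$ be any set of kept vertices of $X$, and let $S'$ be the set of their kept neighbours. Put $\phi=1$ on $S\cup S'$ and $\phi=0$ on the other kept vertices. Call an edge \textit{cut} if $\phi$ differs at its ends. Give the deleted vertices values in $\{0,1\}$ so as to minimize the proportion $D$ of edges of $\Gamma$ that are cut. Let $D_0$ be the proportion of edges of $\Gamma$ that are cut and have both ends kept. We claim that $D\le2D_0$.

For a deleted vertex $v$, let $\beta(v)$ be the proportion of its edges that are cut. By minimality $\beta(v)\le1/2$. So two distinct random neighbours of $v$ have different values with probability at least $2\beta(v)(1-\beta(v))\ge\beta(v)$.

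Choose a random $(i-1)$-set $A$ and distinct random elements $x,y,z\notin A$. Adding to $A$ the sets $\{x\},\{x,y\},\{y\},\{y,z\},\{z\},\{z,x\}$ gives a hexagon of $\Gamma$. Name its vertices $v_0,\dots,v_5$ in cyclic order, with $v_0$ on a prescribed side. Any four consecutive vertices form a uniformly random path with three edges, because the permutations of $[m]$ act transitively on such paths. Summing over the deleted vertices $v$ on the prescribed side, we obtain
\begin{align*}
\sum_v\nu(v)\beta(v)&\le\Prob(v_0\text{ is deleted and }\phi(v_1)\ne\phi(v_5))\\
&\le\sum_{a=1}^4\Prob(v_0\text{ is deleted and }v_av_{a+1}\text{ is cut}).
\end{align*}
Given $v_1,v_2,v_3$, the vertex $v_0$ is uniform among the neighbours of $v_1$ other than $v_2$, so it is deleted with probability at most $1/16$. The terms with $a=1,2$ are therefore at most $D/16$ each, and by symmetry so are the other two. Adding the estimates for the two sides gives $D-D_0\le D/2$, which is the claim.

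\medskip
\noindent\textit{Step 4.} Let $uv$ be a uniformly random edge of $\Gamma$ with $u\in X$. If both ends are kept, then $\phi(u)\le\phi(v)$ and $\xi(u)\xi(v)\ge1$. Averaging over the edge only, we get
\[
\frac{|S|}{p|X|}-\frac{|S'|}{p'|Y|}=\langle\phi,g\rangle-\E_{uv}\big[\xi(u)\xi(v)(\phi(v)-\phi(u))\big]\le\langle\phi,g\rangle-D_0 .
\]
Since $\|\phi-K\phi\|_1=2D\le4D_0$ and $\sum_l\eta_l\le1/4$, we have
\[
\langle\phi,g\rangle=\sum_{l=0}^{m^2-1}\langle\phi-K\phi,K^lg\rangle+\langle\phi,K^{m^2}g\rangle\le D_0+\|K^{m^2}g\|_1 .
\]
As $p|X|\le p'|Y|$, it follows that on $\cE$ every $S$ satisfies $|S|-|S'|\le|X|\,\|K^{m^2}g\|_1$. By the deficiency form of Hall's theorem, the expected number of missed sets is at most $6\sqrt{|X|}+m^2+1\le7\cdot2^{m/2}$.
\end{proof}

\begin{corollary}\label{cor:width}
Let $m$ be large and $(1-\varepsilon_0)b_m\le\omega\le b_m$. Keep each $F\subseteq[m]$ independently with probability $\min\{1,\omega/\binom m{|F|}\}$. Then the expected width of the kept family is at most $\omega+7m2^{m/2}$.
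\end{corollary}

\begin{proof}
For each level other than level $\lfloor m/2\rfloor$, take a maximum matching of its kept sets into the kept sets of the adjacent level in the direction of $\lfloor m/2\rfloor$. For levels $i<0.4m$ and $i>0.6m$ both levels are kept entirely, and no set is missed. For the others Lemma~\ref{lem:match} applies, after taking complements in the upper half. The matchings together partition the kept family into chains. The number of chains is the number of kept sets in level $\lfloor m/2\rfloor$, whose mean is $\omega$, plus the number of missed sets.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the constructions. We will use that $\mu$ is nondecreasing and that $\mu(N+1)-\mu(N)\le1/b_m$ for $2^{m-1}\le N<2^m$. Hence changing $s\ge2$ by a bounded amount changes $\mu(s)$ by $O(\sqrt{\log s}/s)$, which is absorbed in our error terms.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:multi}]
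We treat both versions together. In the induced version put $m_i=m^*_{s_i}$ and $x_i=\lambda(s_i)$, and call a family \textit{$i$-large} if its width is at least $s_i$. In the non-induced version define $m_i$ by $2^{m_i-1}\le s_i-1<2^{m_i}$, put $x_i=\mu(s_i-1)$, and call a family $i$-large if its size is at least $s_i$. In both versions, an interval of dimension less than $m_i$ is not $i$-large.

Let $C_0$ be a large absolute constant. Call $i\in[j]$ \textit{active} if $x_i>m_i$ and $C_0L\log s_i\le\sqrt{s_i}$. This forces $s_i$ to be large. By Lemma~\ref{lem:mass}, $x_i-m_i$ is bounded by an absolute constant, and it vanishes if $s_i=1$. So every inactive $i$ satisfies
\begin{equation}\label{eq:inactive}
m_i\ge x_i-O(L\log s_i/\sqrt{s_i}).
\end{equation}

Define block lengths $n_0,\dots,n_{j+1}$ as follows.
\begin{itemize}
\item $n_0=1$ if $r\ge2$, and $n_0=0$ otherwise.
\item For $i\in[j]$, put $n_i=m_i+1$ if $i$ is active, $n_i=1$ if $s_{i-1}=s_i=1$, and $n_i=m_i$ otherwise.
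\item $n_{j+1}=1$ if $t\ge2$ or $s_j=t=1$, and $n_{j+1}=0$ otherwise.
\end{itemize}
Put $a_i=n_0+\dots+n_i$ and $M=a_{j+1}-1$, so that $M=O(L)$. For $i\in[j]$, \textit{block $i$} consists of the levels $a_{i-1},\dots,a_i-1$.

If no index is active, let $\cF$ consist of all sets of heights $0,\dots,M$. Otherwise take $c=M$ and form a random family $\cT$ of subspaces. Include all subspaces in the levels outside the active blocks. For an active $i$ write $m=m_i\le M$, and include each subspace of level $a_{i-1}+u$, $0\le u\le m$, independently with the following probability $p_u$.
\begin{itemize}
\item In the induced version, $p_u=\min\{1,\omega/\binom mu\}$, where $\omega=s_i-1-10M2^{m/2}$.
\item In the non-induced version, $p_u=1$ for $u\ne\lfloor m/2\rfloor$, and
\[
p_{\lfloor m/2\rfloor}=\big(s_i-1-2^m+b_m-3M2^{m/2}\big)^+/b_m .
\]
\end{itemize}
In the induced version, $x_i>m$ implies $x_i=\lambda_m(s_i)$ and $s_i>\sigma_m=(1-o(1))b_m$. Also $M2^{m/2}/b_m=O(Lm^{1/4}/\sqrt{s_i})=O(1/C_0)$. So $\omega\ge(1-\varepsilon_0)b_m$, and only $O(\sqrt m)$ of the $p_u$ are less than $1$. In both versions it follows that
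\begin{equation}\label{eq:active}
\sum_{u=0}^mp_u\ge x_i-O(L\log s_i/\sqrt{s_i}).
\end{equation}

Fix an $m$-dimensional cube in block $i$. In the non-induced version with $p_{\lfloor m/2\rfloor}=0$, its intersection with $\cT$ has $2^m-b_m<s_i$ members and is never $i$-large. In all other cases the width of this intersection (induced version) or its size (non-induced version) has mean at most $s_i-1-3M2^{m/2}$. For the width this is Corollary~\ref{cor:width}. Either quantity depends on at most $2^m$ independent choices, and each choice changes it by at most $1$. By McDiarmid's inequality \cite{McD}, it exceeds its mean by $x$ with probability at most $\exp(-2x^2/2^m)$. So the intersection is $i$-large with probability at most $e^{-18M^2}$.

There are at most $M$ active blocks, each with at most $2^{6M^2}$ such cubes. Thus with probability at least $1-2^{-M}$, for no active $i$ does a cube in block $i$ meet $\cT$ in an $i$-large family. Since $\sum_l\tau_l\le M+1$ always holds, we can fix such a $\cT$ for which $\sum_l\tau_l$ is at most $(M+1)2^{-M}$ below its mean. Let $\cF$ be given by Lemma~\ref{lem:lift}. The total loss in these last two steps is $O(M2^{-M})$, and $2^{-M}\le1/s_i$ for active $i$. So in either case \eqref{eq:inactive} and \eqref{eq:active} give
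\[
|\cF|\ge\Big(f+w+\sum_{i=1}^jx_i-O(\Delta)-o(1)\Big)b_n,
\]
where $w=0$ in the non-induced version.

Suppose that $\cF$ contains a copy of $P$ (induced, in the induced version) with levels $\cP_0,\dots,\cP_{j+1}$. Let $U_i$ be the union of the members of $\cP_i$. We show by induction that $U_i$ has height at least $a_i$ for $0\le i\le j$. For $i=0$ this is clear, and for $s_i=1$ the inductive step is immediate.

If $s_i\ge2$, then $\cF\cap[U_{i-1},U_i]$ is $i$-large, so $|U_i\setminus U_{i-1}|\ge m_i$. This is enough for inactive $i$. For active $i$ the step could fail only if $U_{i-1}$ and $U_i$ had heights exactly $a_{i-1}$ and $a_i-1$. The interval $[U_{i-1},U_i]$ lies between a member of $\cP_0$ and a member of $\cP_{j+1}$. So Lemma~\ref{lem:lift} would map it to a cube in block $i$ whose intersection with $\cT$ is $i$-large, contrary to the choice of $\cT$.

Finally, every member of $\cP_{j+1}$ contains $U_j$, and if $n_{j+1}=1$, then some member contains it properly. So $\cF$ has a member of height at least $a_{j+1}=M+1$, a contradiction.

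If $\lambda(s_i)=m^*_{s_i}$ for all $i$, then in the induced version no index is active and $M+1=\Lambda$. The argument above then applies to any $\Lambda$ consecutive levels, so $\Lambda\le e^*(P)\le\lpi^*(P)$.
\end{proof}

Taking $j=1$ proves Theorem~\ref{thm:weak}(i), because $\mu(N)=m+d/b_m$ for $d\ge1$. It also proves the lower bound in Theorem~\ref{thm:ind}(ii). For $\sigma_m<s\le b_m$ we have $\lambda_m(s)-m\ge(s-\sigma_m-1)/b_m$, while the error term is $O(m^2/\sqrt{b_m})$. This proves Theorem~\ref{thm:ind}(iii).

For the non-induced threshold we use a very sparse middle level and let $c$ tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(ii)]
Put $M=m+f$. Let $a=1$ if $r\ge2$ and $a=0$ otherwise, and put $u=a+\lfloor m/2\rfloor$. Call a cube \textit{central} if it occupies exactly the levels $a,\dots,a+m$.

A subspace $W$ in level $u$ lies in $O_m(2^{cm})$ central cubes. Indeed, the least element $W_0$ of such a cube has codimension $\lfloor m/2\rfloor$ in $W$, so it can be chosen in at most $2^{(c+M)\lfloor m/2\rfloor}$ ways. The vectors $z_x$ matter only modulo $W_0$. Those lying in $W$ can be chosen in $O_m(1)$ ways, and each of the other $\lceil m/2\rceil$ in at most $2^{c+M}$ ways.

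Select each subspace of level $u$ independently with probability $p=16M2^{-c}$. Discard a selected $W$ if some central cube through $W$ contains at least $m+1$ other selected subspaces. Given that $W$ is selected, it is discarded with probability $O_m(2^{cm}p^{m+1})=O_m(2^{-c})$, which is at most $1/2$ for large $c$. So some outcome leaves a proportion at least $p/2$ of level $u$. Let $\cT$ consist of these subspaces and all subspaces in the other $M$ levels. Every central cube contains at most $2^m-b_m+m+1\le N$ members of $\cT$.

The family $\cF$ of Lemma~\ref{lem:lift} has size at least $((1-2^{1-c})(M+p/2)-o(1))b_n$, and $(1-2^{1-c})(M+p/2)>M=e(P)$. Suppose that $\cF$ contains a copy of $P$. Let $U$ be the union of its bottom level and $V$ the intersection of its top level. Then $U$ has height at least $a$, and $V$ has height at most $a+m$. The interval $[U,V]$ contains the $s$ middle sets, the bottom set if $r=1$, and the top set if $t=1$. These are $s+2-f=N+1>2^{m-1}$ members of $\cF$. So $[U,V]$ has dimension $m$, and Lemma~\ref{lem:lift} maps it to a central cube with more than $N$ members of $\cT$. This is a contradiction.
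\end{proof}

We turn to the upper bounds. The number of sets with size outside $[n/3,2n/3]$ is $o(b_n/n)$, so we may assume that $\cF$ has no such member. If $\cC$ is a uniformly random maximal chain of $2^{[n]}$, then $|\cF|\le b_n\E|\cF\cap\cC|$.

Call a family $\cK$ \textit{convex} if $[A,B]\subseteq\cK$ whenever $A\subseteq B$ are both in $\cK$. If $\cC$ meets a convex family $\cK$, let $A$ and $B$ be its first and last sets in $\cK$. Given $A$ and $B$, the part of $\cC$ between them is uniform. Hence the \textit{contribution} of $\cK$ is
\begin{equation}\label{eq:convex}
\E|\cF\cap\cK\cap\cC|=\E\,\lu(\cF,[A,B]),
\end{equation}
where the mass is read as $0$ if $\cC$ misses $\cK$.

Suppose that $\cK$ is a down-set and that every $B\in\cK$ properly contains fewer than $r$ members of $\cF$ of each size. Then the mass in \eqref{eq:convex} is $0$ for $|B|<n/3$. Otherwise it is at most $1+r\sum_{u=1}^{|B|-1}\binom{|B|}{u}^{-1}$. So
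\begin{equation}\label{eq:end}
\E|\cF\cap\cK\cap\cC|\le1+O(r/n).
\end{equation}
The same bound holds in the dual situation for up-sets.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:multi}]
(i) Let $\cF$ have no induced copy of $P$. For $0\le i\le j+1$, let $\cU_i$ be the up-set of those $X$ for which $\cF\cap2^X$ contains an induced copy of $K_{s_0,\dots,s_i}$. Put $\cU_{-1}=2^{[n]}$. Since $\cU_{j+1}$ is empty, the convex families $\cK_i=\cU_{i-1}\setminus\cU_i$, $0\le i\le j+1$, partition $2^{[n]}$.

Suppose $s_i\ge2$ and $[A,B]\subseteq\cK_i$. The members of an antichain of size $s_i$ in $\cF\cap[A,B]$ would all contain $A$ properly. They would therefore extend the copy below $A$ and put $B$ in $\cU_i$. So $\cF\cap[A,B]$ has width less than $s_i$. Thus $\cK_i$ contributes at most $\lambda(s_i)$ if $i\in[j]$, and at most $1+O_P(1/n)$ if $i\in\{0,j+1\}$, by \eqref{eq:end}.

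Suppose $s_i=1$. If $i=0$ or $s_{i-1}\ge2$, then every member of $\cF\cap\cU_{i-1}$ lies in $\cU_i$, so $\cK_i$ contributes nothing. If $s_{i-1}=1$, then $\cF\cap\cK_i$ is an antichain and contributes at most $1$. The total is at most $\Lambda+O_P(1/n)$.

(ii) Let $\cF$ have no copy of $P$. If $r=1$, let $\cU_0$ consist of the sets that contain a member of $\cF$. If $r\ge2$, let it consist of the sets that properly contain at least $r$ members. Define the down-set $\cD$ dually, using $t$. By \eqref{eq:end}, the complements of $\cU_0$ and $\cD$ together contribute at most $f+O_P(1/n)$.

For $1\le i<j$, let $\cU_i$ consist of those $X$ for which $\cF\cap2^X$ contains a copy of $K_{s_0,\dots,s_i}$, and put $\cK_i=\cU_{i-1}\setminus\cU_i$. Put $\cK_j=\cU_{j-1}\cap\cD$. These convex families cover $\cU_0\cap\cD$. An interval $[A,B]\subseteq\cK_i$ contains fewer than $s_i$ members of $\cF$ other than $A$ and $B$. Otherwise we would have $B\in\cU_i$ (if $i<j$) or a copy of $P$ (if $i=j$). By Lemma~\ref{lem:mass}(i), $\cK_i$ contributes at most $\mu(s_i+1)$, and summing completes the proof.
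\end{proof}

Theorem~\ref{thm:ind}(i) now follows from Theorem~\ref{thm:multi}(i) and Lemma~\ref{lem:mass}(ii). It remains to prove the two strict improvements of the upper bounds. We use Gottlieb's theorem \cite{G} that for $u\le u'\le v-u$ the inclusion matrix of $u$-subsets against $u'$-subsets of a $v$-set has rank $\binom vu$. In particular, a real function on the $u$-subsets that has the same sum inside every $u'$-subset is constant.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(iii) and of the upper bound in Theorem~\ref{thm:ind}(ii)]
Take $j=1$ in the preceding proof. The sets outside $\cK_1$ contribute at most $f+o(1)$. Let $\cK$ consist of the sets in $\cK_1$ of size at most $2n/3$.

In the non-induced version every interval $[A,B]\subseteq\cK$ has at most $N=s+1-f$ members of $\cF$. Indeed, $A$ can also serve as a middle set if $r\ge2$, and so can $B$ if $t\ge2$. Put $x=m+d/b_m$ in the non-induced version and $x=\lambda_m(s)$ in the induced one. Then $m<x\le m+1$, and the mass in \eqref{eq:convex} never exceeds $x$.

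Condition on the first set $A$ of $\cC$ in $\cK$. The next $m$ elements added by $\cC$ form a uniformly random $m$-subset $Q$ of $[n]\setminus A$. Call $Q$ \textit{perfect} if the following holds.
\begin{itemize}
\item In the induced version, $\cF$ has exactly $s-1$ members in level $\lfloor m/2\rfloor$ of $[A,A\cup Q]$.
\item In the non-induced version, $\cF$ omits exactly $b_m-d$ sets of $[A,A\cup Q]$, all of them from its middle level or its two middle levels.
\end{itemize}

We claim that every $2m$-set $R\subseteq[n]\setminus A$ has an $m$-subset that is not perfect. Suppose not. For $S\subseteq R$, let $\chi(S)=1$ if $A\cup S\notin\cF$, and $\chi(S)=0$ otherwise. In the induced version, and in the non-induced version with $m$ even, Gottlieb's theorem shows that $\chi$ is constant on the $\lfloor m/2\rfloor$-sets. Its value would be $1-(s-1)/b_m$ or $1-d/b_m$, respectively. Both lie strictly between $0$ and $1$, which is impossible.

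In the non-induced version with $m=2l+1$, consider the function
\[
\psi(S)=\chi(S)+\frac1{l+1}\sum_{y\in S}\chi(S\setminus\{y\})
\]
on the $(l+1)$-subsets of $R$. Its sum inside each $m$-subset is $b_m-d$, so it is identically $1-d/b_m<1$. Hence $\chi$ vanishes on the $(l+1)$-sets. A second application of Gottlieb's theorem gives $\chi=1-d/b_m$ on the $l$-sets, which is again impossible. The claim follows, and so $Q$ fails to be perfect with probability at least $\binom{2m}{m}^{-1}\ge4^{-m}$.

Suppose that $Q$ is not perfect, and let $B$ be the last set of $\cC$ in $\cK$. If $|B\setminus A|\ne m$, then $\lu(\cF,[A,B])\le m$ by Lemma~\ref{lem:mass}. Otherwise $B=A\cup Q$. In the induced version the mass is then at most $x-1/b_m$. In the non-induced version, either more than $b_m-d$ sets are omitted, or exactly $b_m-d$ are omitted and one of them lies in a level of size at most $b_m/(1+2/m)$. In both cases the mass is at most $x-1/(mb_m)$.

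Therefore the contribution of $\cK$ is at most $x-4^{-m}/(mb_m)$ in the non-induced version, and at most $x-4^{-m}(x-m)/b_m$ in the induced one. Since $m8^m\le s^4$ for large $s$ in both versions, the stated bounds follow.
\end{proof}

\end{document}
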